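\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem*{assumption*}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rep}{\mathsf{r}}

\title{Sharp identification of average marginal rates of substitution with subjective ordinal outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regressions of subjective ordinal responses on two exogenous treatments are widely used to measure the rate at which people would trade one for the other. Goff (2022) shows that such regressions reflect causal effects among respondents on the margin between two categories, with unknown weights. This paper determines what the same data reveal about the \emph{unweighted} average marginal rate of substitution (MRS) over \emph{all} respondents. I show that the derivative of each response probability satisfies an exact identity in the average MRS and the average income effect of those who give that response, and that the data place no other restriction on these averages. The identity requires neither increasing reporting functions nor a density for the latent variable. Given a bound on income effects, it yields sharp closed-form bounds on the population average MRS, for any number of categories. With large income support the bounds collapse to a point when income effects vanish, and with bounded support a bound on the level of the MRS is also needed. The same formula gives valid bounds for a discrete treatment whose effect need not be small.
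\end{abstract}

\section{Introduction}

A common way to value a non-market good is to ask people how satisfied they are with their lives, regress the answers on the good and on income, and divide one coefficient by the other. The answers lie on an ordered scale that each respondent interprets privately. Bond and Lang (2019) show that such answers generally cannot rank groups by their mean happiness, which raises the question of what the ratio measures.

Goff (2022) studies this question in the model
\begin{equation}\label{eq:model}
R_i=\rep_i(H_i),\qquad H_i=h_i(X_i),
\end{equation}
where $R_i$ is the response, $H_i$ is latent happiness and $X_i$ is a vector of exogenous treatments. Both the potential outcomes $h_i$ and the reporting function $\rep_i$ vary freely across individuals. Suppose that each $\rep_i$ is increasing, with type $V_i$ and thresholds $\tau_{V_i}(r)$, and that $H_i$ has a suitably regular conditional density $f_H$. Goff's main result, his Theorem 1, is that
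\begin{equation}\label{eq:goff}
\partial_{x_j}P(R_i\le r\mid X_i=x)=-\E\Big\{f_H(\tau_{V_i}(r)\mid x,V_i)\,\E\big[\partial_{x_j}h_i(x)\mid H_i=\tau_{V_i}(r),x,V_i\big]\Big\}.
\end{equation}
Regression derivatives thus describe respondents who are exactly at a threshold, with weights that the researcher does not know. Cost-benefit analysis instead calls for the unweighted average valuation in the whole population. Goff reaches that parameter only in special cases, such as when everyone has the same indifference curves.

This paper extends \eqref{eq:goff} from marginal respondents to all respondents, and proves a converse. Write $x=(y,z)$, where $y$ is income and $z$ is the good to be valued. Let $M_i(x)=\partial_zh_i(x)/\partial_yh_i(x)$ be the marginal rate of substitution (MRS), and let $R_i(x)=\rep_i(h_i(x))$. I show that for every category $r$,
\begin{equation}\label{eq:intro}
\partial_zP(R_i=r\mid X_i=x)=\partial_y\E\big[M_i(x)\one(R_i(x)=r)\big]-\E\big[\partial_yM_i(x)\,\one(R_i(x)=r)\big].
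\end{equation}
Everyone who answers $r$ receives weight one in \eqref{eq:intro}, and there is no unknown scale factor. The reporting functions need not be increasing, and $H_i$ need not have a density. In exchange, I require each individual to have a finite and differentiable MRS. The converse says that \eqref{eq:intro} is the only restriction that the data place on the two expectations in it.

The last term of \eqref{eq:intro} is an average income effect, and what can be learned about $\E[M_i(x)]$ depends on what is known about it. If it is unrestricted, so is $\E[M_i(x)]$. If income effects are at most $\kappa$ in magnitude and income has large support, I obtain sharp bounds in closed form. For example, when the response probabilities have the ordered probit form with coefficients $\beta_1,\beta_2$ and cutoffs $\alpha_r$, the bounds on $\E[M_i(x)]$ are
\begin{equation}\label{eq:probit}
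\frac{\beta_2}{\beta_1}\ \pm\ \frac{\kappa}{\beta_1}\min_r\E\big|\beta_1y+\beta_2z-\alpha_r-e\big|,
\end{equation}
where $e$ is standard normal. The general bounds remain sharp if, at the value of $z$ under study, the restriction is imposed on every individual rather than on averages. Even then no quantile of the MRS can be bounded. If the individual restriction is imposed at all $z$ at once, the bounds are sharp for binary responses and for ordered probit and logit data, but I show by example that this fails for some other data.

For a discrete treatment, the same formula bounds the average compensating variation. Goff's comparisons of magnitude for discrete treatments rely on small effects, or on many categories and linear reporting functions. None of these is needed here.

\medskip
\noindent\textit{Outline of paper:} Section \ref{sec:model} sets out the model. Section \ref{sec:cont} gives the main results, Section \ref{sec:probit} specializes them to ordered probit and logit data, and Section \ref{sec:disc} considers a discrete treatment. Appendix \ref{app:lit} discusses earlier work, and Appendix \ref{app:proofs} contains the proofs.

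\section{Model}\label{sec:model}

Responses follow \eqref{eq:model} and take values in $\{0,\dots,K\}$, with $K\ge1$. The treatments $X_i=(Y_i,Z_i)$ take values in $\R\times\cZ$. Until Section \ref{sec:disc}, $\cZ$ is a nondegenerate compact interval. I call $Y_i$ income, though it may be log income or any other numeraire. All statements can be read as conditional on control variables, which I suppress. The functions $h_i$ and $\rep_i$ are jointly measurable in their argument and the individual's type. Write
\[
p_r(x)=P(R_i=r\mid X_i=x),\qquad F_r(x)=P(R_i\ge r\mid X_i=x),
\]
so that $F_0=1$ and $F_{K+1}=0$.

\subsection{Parameters of interest}

The target is the unweighted average MRS,
\[
\theta(x)=\E[M_i(x)],
\]
together with its averages over $x$, such as $\E[\theta(X_i)]$. It is unchanged by individual-specific smooth increasing transformations of $h_i$, so it involves no cardinal or interpersonal comparison of happiness. Define also
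\[
b_r(x)=\E[M_i(x)\one(R_i(x)=r)],\qquad s_r(x)=\E[\partial_yM_i(x)\,\one(R_i(x)=r)].
\]
Then $b_r/p_r$ is the average MRS among those who answer $r$, $s_r/p_r$ is their average income effect, and $\theta=\sum_rb_r$.

\subsection{Assumptions}

\begin{assumption*}[EXOG]
$X_i$ is independent of $(h_i,\rep_i)$, so that $p_r(x)=P(R_i(x)=r)$.
\end{assumption*}

\begin{assumption*}[SMOOTH]
(i) $h_i$ is continuously differentiable with $\partial_yh_i\ne0$, and $\partial_yM_i$ exists and is continuous in $x$. For each $z$ and each bounded interval $I$: (ii) $\E|M_i(0,z)|+\E\int_I|\partial_yM_i(y,z)|\,dy<\infty$; and (iii) along any sequence $z_n\to z$ with $z_n\ne z$, the variables
\[
|z_n-z|^{-1}\int_I\one\big(R_i(y,z_n)\ne R_i(y,z)\big)\,dy
\]
are uniformly integrable.
\end{assumption*}

Goff's Assumption MONO states that each $\rep_i$ is weakly increasing and left-continuous. Under MONO, part (iii) holds whenever $\sup_{I\times\cZ}|M_i|$ has a finite mean.

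\begin{assumption*}[RANGE]
(i) $X_i$ has support $\R\times\cZ$. (ii) Each $p_r$ is positive and infinitely differentiable. For $1\le r\le K$, $F_r(\cdot,z)$ is a distribution function with a positive density and finite variance, and $\int(1+|y|)\sup_z|\partial_zF_r(y,z)|\,dy<\infty$.
\end{assumption*}

RANGE concerns observables only. Its substance is that income can move responses across the whole scale, which Section \ref{sec:bounded} relaxes. Finally, I consider two restrictions on income effects, indexed by $\kappa\ge0$. Each may be imposed at one value of $z$ or at all of them.

\begin{assumption*}[INC: bounded average income effects]
For each $r$, $|s_r(y,z)|\le\kappa p_r(y,z)$ for almost every $y$. Also $b_r(y,z)\to0$ as $y\to-\infty$ if $r>0$, and as $y\to\infty$ if $r<K$.
\end{assumption*}

\begin{assumption*}[INC$^*$: bounded individual income effects]
$|\partial_yM_i(y,z)|\le\kappa$ for all $y$ and all $i$.
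\end{assumption*}

The limits in INC say that a group of vanishing size has vanishing total valuation. Given the other assumptions, INC$^*$ implies INC. Indeed $|b_r|\le\E[|M_i(0,z)|\one(R_i(x)=r)]+\kappa|y|p_r$, and both terms vanish in the relevant tail. INC$^*$ with $\kappa=0$ at all $z$ means that preferences are quasilinear in $y$.

A \emph{population} is a distribution of $(h_i,\rep_i)$. It \emph{generates the data} if $P(R_i(x)=r)=p_r(x)$ throughout the support of $X_i$. It is \emph{monotone} if MONO holds and $\partial_yh_i>0$. I call bounds $\theta^-\le\theta\le\theta^+$ \emph{sharp} on a set of values of $x$ if the following holds. For each sign and each $\epsilon>0$, some monotone population generates the data, satisfies the maintained assumptions, and has $|\theta(x)-\theta^\pm(x)|\le\epsilon(1+|y|)$ on the whole set. Populations can be mixed, so the identified set for $\int\theta\,d\nu$ is then an interval with endpoints $\int\theta^\pm d\nu$, for any distribution $\nu$ on that set with a finite mean. This is so whether or not MONO is assumed.

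\section{What continuous variation in $X$ identifies}\label{sec:cont}

\subsection{Derivatives of the response distribution in terms of all respondents}

\begin{theorem}\label{thm:id}
(a) Assume EXOG and SMOOTH, and let $p_r$ be continuously differentiable. For each $z$, the function $b_r(\cdot,z)$ agrees almost everywhere with a locally absolutely continuous function, and
\begin{equation}\label{eq:id}
\partial_zp_r=\partial_yb_r-s_r\qquad\text{for almost every }y.
\end{equation}
(b) Conversely, let the data satisfy RANGE. Let $b_0,\dots,b_K$ be any continuous functions on $\R\times\cZ$ with $\partial_yb_r$ continuous and $b_r/(1+|y|)$ bounded. Then some monotone population satisfies SMOOTH, generates the data, and has $\E[M_i(x)\one(R_i(x)=r)]=b_r(x)$ for all $r$ and $x$.
\end{theorem}

\noindent\textbf{Intuition for Theorem \ref{thm:id}:} Whatever the reporting function, a person's answer does not change along an indifference curve. A small rise in $z$ therefore acts on that answer like a rise in income that is $M_i$ times as large. Formally, $\partial_z\one(R_i=r)=M_i\,\partial_y\one(R_i=r)$, and \eqref{eq:id} follows from the product rule and averaging.

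\medskip
By part (b), any data satisfying RANGE are compatible with any smooth bounded function $\theta$. Some further restriction is therefore unavoidable, and \eqref{eq:id} suggests placing it on $s_r$.

The marginal respondents of \eqref{eq:goff} appear as a by-product. In a monotone population, let $A_{ir}(z)=\inf\{y:R_i(y,z)\ge r\}$ be the \emph{threshold income} at which $i$ begins to answer $r$ or more.

\begin{corollary}\label{cor:marg}
Under the assumptions of Theorem \ref{thm:id}(a), in a monotone population $A_{ir}(z)$ has distribution function $F_r(\cdot,z)$. For almost every $y$ at which $\partial_yF_r>0$,
\[
m_r(x):=\frac{\partial_zF_r(x)}{\partial_yF_r(x)}=\E[M_i(x)\mid A_{ir}(z)=y].
\]
\end{corollary}

Since $\E[R_i\mid X_i=x]=\sum_{r\ge1}F_r(x)$, the ratio of mean regression derivatives is then a convex average of individual rates of substitution. The covariance condition in Section 3.4 of Goff (2022) is not needed for this. The reason is that conditioning on threshold income, rather than on happiness, weights marginal respondents by $\partial_yh_i$.

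\subsection{Sharp bounds on the population average}

Define the observable quantities
\[
\ell_r(x)=\int_{-\infty}^yp_r(t,z)\,dt,\qquad u_r(x)=\int_y^\infty p_r(t,z)\,dt,\qquad \Delta_r(z)=-\int_{-\infty}^\infty\partial_zp_r(t,z)\,dt.
\]
Under RANGE these are finite, apart from $\ell_0$ and $u_K$, which are not used. Let
\begin{equation}\label{eq:bounds}
\begin{aligned}
\theta^+&=\Delta_0+\kappa(u_0+\ell_K)+\sum_{r=1}^{K-1}\min\{\kappa\ell_r,\ \Delta_r+\kappa u_r\},\\
\theta^-&=\Delta_0-\kappa(u_0+\ell_K)+\sum_{r=1}^{K-1}\max\{-\kappa\ell_r,\ \Delta_r-\kappa u_r\}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:bounds}
Assume EXOG, SMOOTH and RANGE.

(a) If INC holds at $z$, then $\theta^-(y,z)\le\theta(y,z)\le\theta^+(y,z)$ for all $y$, and
\begin{equation}\label{eq:test}
|\Delta_r(z)|\le\kappa\int p_r(t,z)\,dt\qquad\text{for }0<r<K.
\end{equation}

(b) If \eqref{eq:test} holds at all $z$, then the data are compatible with INC at all $z$, and the bounds are sharp on $\R\times\cZ$ under that assumption.
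\end{theorem}

In particular, if $\E|Y_i|<\infty$, the identified set for the overall average $\E[\theta(X_i)]$ is an interval with endpoints $\E[\theta^\pm(X_i)]$. Condition \eqref{eq:test} is the whole testable content of INC. With three or more categories it gives a lower bound on $\kappa$.

When $\kappa=0$ the bounds coincide, and
\begin{equation}\label{eq:point}
\theta(y,z)=\frac1K\int\partial_z\E[R_i\mid X_i=(t,z)]\,dt.
\end{equation}
In that case \eqref{eq:id} also identifies the average MRS within each category, as $\int_{-\infty}^y\partial_zp_r(t,z)\,dt\,/\,p_r(y,z)$ for almost every $y$.

\subsection{Restricting each individual's income effect}

INC$^*$ is much stronger than INC, since it links a person's valuations at all of his or her thresholds. At a given level of the good, such as the status quo, it nevertheless adds nothing to the bounds.

\begin{theorem}\label{thm:ind}
Assume EXOG, SMOOTH and RANGE, and INC$^*$ at one point $z_0$. Suppose that \eqref{eq:test} holds at $z_0$, strictly if $\kappa>0$.

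(a) The bounds \eqref{eq:bounds} are sharp on $\R\times\{z_0\}$.

(b) For any $y$, any $B$ and any $\epsilon>0$, some monotone population generates the data, satisfies these assumptions, and has $P(M_i(y,z_0)>B)>1-\epsilon$. Another has $P(M_i(y,z_0)<-B)>1-\epsilon$.
\end{theorem}

These populations reproduce the data at every $z$, not only at $z_0$. By part (b), the data and these assumptions cannot say whether a majority gains from a marginal change in the good, even when $\kappa=0$ and the mean gain is point identified.

It is natural to ask whether part (a) survives when INC$^*$ is imposed everywhere. The answer depends on the data.

\begin{proposition}\label{prop:global}
Assume EXOG, SMOOTH and RANGE, and INC$^*$ at all $z$. If $K=1$, the bounds \eqref{eq:bounds} are sharp on $\R\times\cZ$. If $K=2$, there are data, generated by a monotone population satisfying these assumptions, for which they are not sharp.
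\end{proposition}

Section \ref{sec:probit} gives a leading case in which they are sharp for every $K$. For arbitrary data under this strongest assumption the bounds are valid, but I do not have a closed form for the identified set.

\subsection{Bounded income support}\label{sec:bounded}

Suppose now that $X_i$ has support $\cY\times\cZ$, where $\cY$ is a nondegenerate compact interval, and that the observed $p_r$ are restrictions of functions satisfying RANGE(ii). The limits in INC are no longer useful, and I replace them with bounds on the level of the MRS:
\begin{equation}\label{eq:level}
\underline M\le M_i\le\overline M\quad\text{and}\quad|s_r|\le\kappa p_r\quad\text{on }\cY\times\cZ.
\end{equation}
With integrals taken over income at fixed $z$, define
\begin{align*}
b_r^+(y,z)&=\min_{t\in\cY}\Big\{\overline Mp_r(t,z)+\int_t^y\partial_zp_r+\kappa\Big|\int_t^yp_r\Big|\Big\},\\
b_r^-(y,z)&=\max_{t\in\cY}\Big\{\underline Mp_r(t,z)+\int_t^y\partial_zp_r-\kappa\Big|\int_t^yp_r\Big|\Big\}.
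\end{align*}

\begin{proposition}\label{prop:bdd}
Under EXOG, SMOOTH and \eqref{eq:level}, $\sum_rb_r^-\le\theta\le\sum_rb_r^+$ on $\cY\times\cZ$. These bounds are sharp on $\cY\times\cZ$ if the data can be generated by a monotone population that satisfies SMOOTH, and satisfies \eqref{eq:level} with strictly tighter constants. If $\kappa=0$, only $\underline M$ and $\overline M$ need to be tighter.
\end{proposition}

Each $p_r$ is bounded away from zero on $\cY\times\cZ$, so the bounds diverge as $\overline M\to\infty$ and $\underline M\to-\infty$. With bounded support, a restriction on average income effects is therefore not enough by itself.

\section{Illustration: ordered probit and logit}\label{sec:probit}

Suppose that $X_i$ has support $\R\times\cZ$ and that
\begin{equation}\label{eq:index}
F_r(y,z)=\Phi(\beta_1y+\beta_2z-\alpha_r),\qquad\beta_1>0,\quad\alpha_1<\dots<\alpha_K.
\end{equation}
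Here $\Phi$ is the distribution function of a variable $e$ with finite variance, whose density $\phi$ is smooth, positive, unimodal and symmetric about zero. Then RANGE holds. Equation \eqref{eq:index} describes the observed probabilities only. It does not say that individuals share the coefficients or the cutoffs.

\begin{proposition}\label{prop:probit}
Under \eqref{eq:index}, the bounds \eqref{eq:bounds} equal \eqref{eq:probit}. They are sharp on $\R\times\cZ$ even when INC$^*$ is imposed at all $z$.
\end{proposition}

The familiar ratio $\beta_2/\beta_1$ is thus the midpoint of the identified set for the unweighted average MRS. The half-width is at least $\kappa\E|e|/\beta_1$, where $\E|e|=\sqrt{2/\pi}$ for the probit and $2\log2$ for the logit. Adding response categories cannot reduce it below this amount. The bounds exclude zero at $x$ exactly when $|\beta_2|>\kappa\min_r\E|\beta_1y+\beta_2z-\alpha_r-e|$. A researcher can therefore report, next to the ratio, the smallest income effect that would overturn its sign.

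\section{What discrete variation in $X$ identifies}\label{sec:disc}

Let $X_i$ now have support $\R\times\{0,1\}$. The compensating variation $C_i(y)$ solves $h_i(y-C_i(y),1)=h_i(y,0)$. Evaluate $\ell_r$ and $u_r$ at $z=0$, and replace the derivative in $\Delta_r$ by a difference:
\[
\Delta_r=\int\big[p_r(t,0)-p_r(t,1)\big]\,dt.
\]

\begin{theorem}\label{thm:disc}
Assume EXOG, and let $F_r(\cdot,z)$ be a continuous distribution function with a finite mean for $1\le r\le K$ and $z=0,1$. Suppose that each $C_i$ exists and is Lipschitz with constant $\kappa<1$, and that $\E|C_i(0)|<\infty$. Then for all $y$,
\[
\theta^-(y,0)\le\E[C_i(y)]\le\theta^+(y,0).
\]
If $K=1$, or if \eqref{eq:index} holds, each bound is attained at all $y$ by one population in which MONO holds and $h_i$ is strictly increasing in $y$.
\end{theorem}

Validity requires neither MONO nor SMOOTH, and the effect of the treatment may be of any size. Under \eqref{eq:index}, the bounds are again \eqref{eq:probit} with $z=0$.

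\section{Conclusion}

Derivatives of the distribution of a subjective response are informative about inframarginal respondents as well as marginal ones. Theorem \ref{thm:id} describes this information exactly, and it leads to sharp bounds on the unweighted average MRS. Increasing reporting functions are not needed for these bounds, and assuming them does not narrow the bounds of Theorems \ref{thm:bounds} and \ref{thm:ind}.

In practice, the width of the bounds is governed by the size of income effects and by how strongly income moves responses. Designs that vary the numeraire widely are therefore especially valuable. I have not considered estimation, where the reliance on tails under RANGE can be expected to cause the difficulties described by Khan and Tamer (2010).

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Bhattacharya, D. (2015). Nonparametric welfare analysis for discrete choice. \emph{Econometrica} 83(2).
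\item Bond, T. N. and K. Lang (2019). The sad truth about happiness scales. \emph{Journal of Political Economy} 127(4).
\item Bou-Rabee, N., A. Eberle and R. Zimmer (2020). Coupling and convergence for Hamiltonian Monte Carlo. \emph{Annals of Applied Probability} 30(3).
\item Chernozhukov, V., I. Fern\'andez-Val and W. K. Newey (2019). Nonseparable multinomial choice models in cross-section and panel data. \emph{Journal of Econometrics} 211(1).
\item Goff, L. (2022). Identifying causal effects with subjective ordinal outcomes. arXiv:2212.14622.
\item Hausman, J. A. and W. K. Newey (2016). Individual heterogeneity and average welfare. \emph{Econometrica} 84(3).
\item Hoderlein, S. and E. Mammen (2007). Identification of marginal effects in nonseparable models without monotonicity. \emph{Econometrica} 75(5).
\item Kaiser, C. and A. Lepinteur (2025). Measuring the unmeasurable? Systematic evidence on scale transformations in subjective survey data. arXiv:2507.16440.
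\item Kasy, M. (2022). Who wins, who loses? Identification of conditional causal effects, and the welfare impact of changing wages. \emph{Journal of Econometrics} 226(1).
\item Khan, S. and E. Tamer (2010). Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica} 78(6).
\item Lewbel, A. (2000). Semiparametric qualitative response model estimation with unknown heteroscedasticity or instrumental variables. \emph{Journal of Econometrics} 97(1).
\item Sasaki, Y. (2015). What do quantile regressions identify for general structural functions? \emph{Econometric Theory} 31(5).
\end{list}

\appendix

\section{Relationship to existing results}\label{app:lit}

\noindent\textit{Derivative formulas.} Equation \eqref{eq:goff} builds on Hoderlein and Mammen (2007) and Sasaki (2015). Chernozhukov, Fern\'andez-Val and Newey (2019) give the analogous formula for discrete choice, and Kasy (2022) interprets such formulas as a conservation of mass. All of them condition on a given value of the outcome. Corollary \ref{cor:marg} is the Hoderlein--Mammen formula applied to threshold income. Theorem \ref{thm:id} differs in that it averages over a whole response category.

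\medskip
\noindent\textit{Population averages.} Goff (2022) obtains unweighted averages under weak separability (his Section 3.4), or when thresholds are uniformly distributed and independent of potential outcomes (his Appendix D.4). Chernozhukov, Fern\'andez-Val and Newey (2019) identify the mean of linear random coefficients up to scale, given an independent additive error. Formula \eqref{eq:point} is essentially the special regressor argument of Lewbel (2000), and I claim no novelty for it. Kaiser and Lepinteur (2025) study how a coefficient ratio varies over recodings of the scale, which is a different question from how it relates to an average of heterogeneous valuations.

\medskip
\noindent\textit{Income effects.} I take the idea of bounding income effects under unrestricted heterogeneity from Hausman and Newey (2016). They, like Bhattacharya (2015), study price changes, where a consumer's observed demand reveals his or her marginal valuation. Here the marginal valuation is itself the unknown.

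\section{Proofs}\label{app:proofs}

Throughout, ``smooth'' means infinitely differentiable.

\subsection{Two lemmas}

The first lemma builds an individual from an MRS and a set of threshold incomes.

\begin{lemma}\label{lem:build}
Let $M$ and $\partial_yM$ be continuous on $\R\times\cZ$, with $M/(1+|y|)$ bounded. Let $A_1\le\dots\le A_K$ solve $A'(z)=-M(A(z),z)$. Then there are a continuously differentiable $h$ with $\partial_yh>0$ and MRS equal to $M$, and a reporting function $\rep$ satisfying MONO, such that $\rep(h(y,z))=\#\{r:A_r(z)<y\}$.
\end{lemma}

\begin{proof}
Fix $z_0\in\cZ$. Solutions of the differential equation are unique, exist on all of $\cZ$, and are continuously differentiable in their initial conditions. Let $h(y,z)$ be the value at $z_0$ of the solution through $(y,z)$. Then $\partial_yh>0$. Since $h$ is constant along solutions, $\partial_zh=M\partial_yh$. Take $\rep(t)=\#\{r:A_r(z_0)<t\}$.
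\end{proof}

A population of such individuals generates the data if each $A_r(z)$ has distribution function $F_r(\cdot,z)$. The responses at $z$ and $z'$ differ on a set of incomes of length at most $\sum_r|A_r(z')-A_r(z)|$. So SMOOTH(iii) holds if the difference quotients of the $A_r$ are uniformly integrable.

\begin{lemma}\label{lem:rank}
Let $G_1>\dots>G_K$ be smooth on $\R\times\cZ$. Suppose that each $G_r(\cdot,z)$ is a distribution function with a positive density, and that $\int\sup_z|\partial_zG_r|\,dy<\infty$. Let $\xi$ be uniform on $(0,1)$, and define $A_r(z)$ by $G_r(A_r(z),z)=\xi$. Then $A_1<\dots<A_K$ are smooth, and $A_r'(z)=-(\partial_zG_r/\partial_yG_r)(A_r(z),z)$. Moreover $A_r'(z)$ is integrable, and the difference quotients of $A_r$ converge to it in $L^1$.
\end{lemma}

\begin{proof}
The implicit function theorem gives the first claims. The sign of $A_r(z')-A_r(z)$ may vary with $\xi$, but for each $y$ the events $\{A_r(z')\le y\}$ and $\{A_r(z)\le y\}$ are nested. Hence
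\[
\E\left|\frac{A_r(z')-A_r(z)}{z'-z}\right|=\int\left|\frac{G_r(y,z')-G_r(y,z)}{z'-z}\right|dy\longrightarrow\int|\partial_zG_r(y,z)|\,dy=\E|A_r'(z)|
\]
by dominated convergence. Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:id} and Corollary \ref{cor:marg}}

\noindent\textit{Part (a).} Fix $z$, a smooth function $\varphi$ with compact support, and a compact interval $I$ whose interior contains that support. For individual $i$, let $T(y,t)$ solve $\partial_tT=-M_i(T,t)$ with $T(y,z)=y$. For $t$ close to $z$, $T(\cdot,t)$ is defined on $I$, its image contains the support of $\varphi$, and
\[
\partial_yT(y,t)=\exp\Big(-\int_z^t\partial_yM_i(T(y,v),v)\,dv\Big).
\]
The function $h_i$ is constant along these curves, so $R_i(T(y,t),t)=R_i(y,z)$. A change of variables gives
\[
\int\varphi(y)\one(R_i(y,t)=r)\,dy=\int_I\varphi(T(y,t))\,\partial_yT(y,t)\,\one(R_i(y,z)=r)\,dy.
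\]
The indicator on the right does not depend on $t$. Therefore
\begin{equation}\label{eq:indiv}
\frac{d}{dt}\Big|_{t=z}\int\varphi(y)\one(R_i(y,t)=r)\,dy=-\int\partial_y\{\varphi(y)M_i(y,z)\}\,\one(R_i(y,z)=r)\,dy.
\end{equation}
The difference quotients on the left are uniformly integrable by SMOOTH(iii), so the derivative commutes with the expectation. By SMOOTH(ii), Fubini's theorem applies on the right. Thus
\[
\int\varphi\,\partial_zp_r\,dy=-\int\varphi'b_r\,dy-\int\varphi s_r\,dy.
\]
The weak derivative of $b_r(\cdot,z)$ is then the locally integrable function $\partial_zp_r+s_r$, which proves (a). The argument is local in $y$. Below I use the absolutely continuous versions of the $b_r$. They sum to $\theta(\cdot,z)$ at every $y$, because $\theta(\cdot,z)$ is continuous by SMOOTH(ii).

\medskip
\noindent\textit{Corollary \ref{cor:marg}.} In a monotone population, $\{y:R_i(y,z)\ge r\}$ is a half-line with left endpoint $A_{ir}(z)$, which may be infinite. Since $F_r$ is continuous, it is the distribution function of $A_{ir}(z)$. Sum \eqref{eq:indiv} over the categories from $r$ to $K$. The right side becomes $\varphi(A_{ir})M_i(A_{ir},z)$, or zero if $A_{ir}$ is infinite. Taking expectations gives $\int\varphi\,\partial_zF_r\,dy=\E[\varphi(A_{ir})M_i(A_{ir},z)]$ for every $\varphi$, which is the claim.

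\medskip
\noindent\textit{Part (b).} Take the thresholds of Lemma \ref{lem:rank} with $G_r=F_r$. Individual $\xi$ is then to give the answer $R_\xi(x)=r$ when $F_{r+1}(x)\le\xi<F_r(x)$. Choose a smooth $\eta(y)>0$ with $3\eta\le p_r$ and $\eta|m_r|\le1$ for all $r$ and $z$. Let $\psi$ be a smooth even function with values in $[0,1]$ and support in $(-1,1)$, equal to one near zero, with $\int\psi=1$. Put $w_r=\psi((\xi-F_r(x))/\eta(y))$ for $1\le r\le K$. These weights have disjoint supports. Define
\begin{equation}\label{eq:field}
M_\xi(x)=\sum_{r=1}^Kw_rm_r(x)+\Big(1-\sum_{r=1}^Kw_r\Big)a_{R_\xi(x)}(x),\qquad
a_r=\frac{b_r-\frac\eta2\sum_{k\in N_r}m_k}{p_r-\frac\eta2|N_r|},
\end{equation}
where $N_r=\{r,r+1\}\cap\{1,\dots,K\}$. Integrating over $\xi\in[F_{r+1},F_r)$ gives exactly $b_r$.

The factor $1-\sum_rw_r$ vanishes near every jump of $R_\xi(x)$. So $M_\xi$ and $\partial_yM_\xi$ are jointly continuous in $(\xi,x)$ on $[0,1]\times\R\times\cZ$, which gives SMOOTH(ii). As $y\to-\infty$, $F_1\to0$ uniformly in $z$ by Dini's theorem, and $\eta\le F_1$. For fixed $\xi\in(0,1)$, $M_\xi$ therefore equals $a_0$ for all sufficiently low $y$. Likewise it equals $a_K$ for all sufficiently high $y$. Hence $M_\xi/(1+|y|)$ is bounded. Finally, at $y=A_r(z)$ we have $M_\xi=m_r=-A_r'(z)$. Lemmas \ref{lem:build} and \ref{lem:rank} complete the proof. \qed

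\subsection{Proof of Theorem \ref{thm:bounds}}

\noindent\textit{Part (a).} Let $c_r=b_r-\int_{-\infty}^y\partial_zp_r\,dt$. Since $\sum_rp_r=1$, we have $\theta=\sum_rc_r$. By Theorem \ref{thm:id}, $\partial_yc_r=s_r$. By INC, $c_r\to0$ as $y\to-\infty$ if $r>0$, and $c_r\to\Delta_r$ as $y\to\infty$ if $r<K$. Integrating $|s_r|\le\kappa p_r$ from each end gives
\[
|c_r|\le\kappa\ell_r\quad(r>0),\qquad|c_r-\Delta_r|\le\kappa u_r\quad(r<K).
\]
For $0<r<K$ both inequalities apply, and together they imply \eqref{eq:test}. Summing over $r$ gives \eqref{eq:bounds}.

\medskip
\noindent\textit{Part (b).} Consider the upper bound. For $\pi\in[0,1]$, take the function of $t$ with period one that equals $\operatorname{sign}(\pi-t)$ on $[0,1)$. Let $S(t,\pi)$ be its convolution with a smooth density supported in $[-\epsilon,\epsilon]$. Then $S$ is jointly continuous, smooth in $t$, and satisfies
\[
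|S|\le1,\qquad\int_0^1S\,dt=2\pi-1,\qquad\int_0^1|S-\operatorname{sign}(\pi-t)|\,dt\le8\epsilon.
\]
For $0<r<K$, put $L_r(z)=\ell_r+u_r$ and $\pi_r=\frac12+\Delta_r/(2\kappa L_r)$, which lies in $[0,1]$ by \eqref{eq:test}. Define
\begin{equation}\label{eq:sigma}
\sigma_0=-\kappa,\qquad\sigma_K=\kappa,\qquad\sigma_r=\kappa S(\ell_r/L_r,\pi_r)\quad(0<r<K).
\end{equation}
If $\kappa=0$, set every $\sigma_r$ to zero. Let
\begin{equation}\label{eq:c}
c_0=\Delta_0-\int_y^\infty\sigma_0p_0\,dt,\qquad c_r=\int_{-\infty}^y\sigma_rp_r\,dt\quad(r>0).
\end{equation}
For $0<r<K$, changing the variable of integration to $\ell_r/L_r$ shows that $\int\sigma_rp_r\,dt=\Delta_r$. It also shows that $c_r$ is within $8\epsilon\kappa L_r$ of
\[
\kappa L_r\min\{\ell_r/L_r,\ 2\pi_r-\ell_r/L_r\}=\min\{\kappa\ell_r,\ \Delta_r+\kappa u_r\}.
\]
All the integrals involved are continuous in $x$, by RANGE and dominated convergence. In particular $L_r$ is bounded, so $\sum_rc_r\to\theta^+$ uniformly as $\epsilon\to0$.

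The functions $b_r=c_r+\int_{-\infty}^y\partial_zp_r\,dt$ satisfy the conditions of Theorem \ref{thm:id}(b) and the limits in INC. In the population provided by that theorem, \eqref{eq:id} gives $s_r=\sigma_rp_r$. So INC holds, and $\theta=\sum_rc_r$. For the lower bound, replace $\kappa$ by $-\kappa$ in $\pi_r$ and in \eqref{eq:sigma}. \qed

\subsection{Proof of Theorem \ref{thm:ind}}

Take $z_0=0$, and omit the argument $z$ when it is zero. If $\kappa>0$, choose $\kappa'<\kappa$ close to $\kappa$ such that \eqref{eq:test} holds at zero with $\kappa'$. If $\kappa=0$, let $\kappa'=0$. Define $\sigma_r(y)$ and $c_r(y)$ by \eqref{eq:sigma} and \eqref{eq:c} using $\kappa'$, or using $-\kappa'$ for the lower bound. Each $\sigma_r$ is smooth, $|\sigma_r|\le\kappa'$, and $\int\sigma_rp_r=\Delta_r$ for $0<r<K$.

The idea is to give everyone the income effect $\sigma_r$ while they answer $r$. This leaves only the level of each person's MRS free. Choosing these levels for a small part of the population turns out to be enough to match the data.

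\medskip
\noindent\textit{Step 1: thresholds at $z=0$.} Let $\lambda$ be a smooth density that is positive exactly on $(-1,1)$, and let $\Lambda=1+\max\lambda$. Let $\chi$ be smooth with compact support in $(-1,1)$ and $\sum_{n\in\mathbb Z}\chi(\cdot-n)=1$, so that $\chi(0)=1$. Write $\lambda_{nr}=\lambda(\cdot-n-4r)$, $\chi_{nr}=\chi(\cdot-n-4r)$ and $J_n=[n+2,n+4K+2]$.

The population consists of a \emph{block} for each $n\in\mathbb Z$, and a \emph{remainder}. Fix $\epsilon_*\in(0,\frac12)$. Block $n$ has mass
\[
\epsilon_n=\frac{\epsilon_*}{3\cdot2^{|n|}}\min_{J_n\times\cZ}\min\Big\{p_0,\dots,p_K,\frac{\partial_yF_1}\Lambda,\dots,\frac{\partial_yF_K}\Lambda\Big\}>0,
\]
so that $\bar\epsilon=\sum_n\epsilon_n\le\epsilon_*$. In block $n$, the thresholds $A_1,\dots,A_K$ at $z=0$ are independent with densities $\lambda_{nr}$. Step 3 will move them with $z$ so that they stay ordered, stay in $J_n$, and have smooth distribution functions $F_r^n(y,z)$ with $\partial_yF_r^n\le\Lambda$. These properties hold at $z=0$.

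Wherever they hold, the blocks together contribute at most $\epsilon_*\partial_yF_r$ to each threshold density, and at most $\epsilon_*p_r$ to each response probability. For incomes outside $J_n$, this uses that block $n$ answers $0$ below $J_n$ and $K$ above it, while $p_0$ decreases and $p_K$ increases in $y$. It follows that
\begin{equation}\label{eq:G}
G_r=\frac{F_r-\sum_n\epsilon_nF_r^n}{1-\bar\epsilon},\qquad1\le r\le K,
\end{equation}
are strictly ordered distribution functions with positive densities. They are smooth, since only finitely many $F_r^n$ are nonconstant on any bounded range of incomes. In the remainder, define thresholds by $G_r(A_r(z),z)=\xi$, with $\xi$ uniform. The joint law of $A=(A_1,\dots,A_K)$ at $z=0$ is now fixed, whatever is done in Step 3. Its marginals are $F_r(\cdot,0)$.

\medskip
\noindent\textit{Step 2: valuations at $z=0$.} Let $R(t)=\#\{r:A_r<t\}$. For an arbitrary constant $k$, put
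\[
Q(y)=k+\int_{A_1}^y\sigma_{R(t)}(t)\,dt.
\]
Then $Q(A_r)=k+\sum_{1\le j<r}\int_{A_j}^{A_{j+1}}\sigma_j$ is a smooth function of $A$. Let $q_r$ be the density of the signed measure $\E[Q(A_r)\one(A_r\in\cdot)]$. It is smooth, because the blocks contribute a locally finite sum of smooth terms, and in the remainder $A$ is a smooth function of $A_r$.

Let $\gamma_r=\partial_zF_r(\cdot,0)-q_r$. By RANGE and the bound $|Q(A_r)|\le|k|+\kappa|A_r-A_1|$, we have $\int(1+|y|)|\gamma_r|<\infty$. For $0<r<K$,
\[
\int\gamma_{r+1}-\int\gamma_r=\Delta_r-\E\int_{A_r}^{A_{r+1}}\sigma_r=\Delta_r-\int\sigma_rp_r=0.
\]
So the $\gamma_r$ have a common integral $\bar\gamma$. Put $\Gamma_r(y)=\int_{-\infty}^y(\gamma_r-\bar\gamma\lambda_{0r})$. The integrand has integral zero and a finite first absolute moment, so both $\Gamma_r$ and $\Gamma_r'$ are integrable. Set $\zeta=0$ in the remainder, and in block $n$ set
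\[
\zeta=\frac1{\epsilon_n}\Big[\bar\gamma\,\one(n=0)+\sum_{r=1}^K\frac{(\chi_{nr}\Gamma_r)'(A_r)}{\lambda_{nr}(A_r)}\Big].
\]
Within each block this is a smooth function of $A$. Also $\E|\zeta|\le|\bar\gamma|+\sum_{n,r}\int|(\chi_{nr}\Gamma_r)'|<\infty$. Within a block, the $K$ fractions are independent and have mean zero. Hence $\E[\zeta\one(A_r\in\cdot)]$ has density
\[
\bar\gamma\lambda_{0r}+\sum_n(\chi_{nr}\Gamma_r)'=\bar\gamma\lambda_{0r}+\Gamma_r'=\gamma_r.
\]
The function $\widetilde M(y)=Q(y)+\zeta$ is therefore $\kappa'$-Lipschitz, and
\begin{equation}\label{eq:match}
\E[\widetilde M(A_r)\one(A_r\in\cdot)]\quad\text{has density}\quad\partial_zF_r(\cdot,0).
\end{equation}
In particular $\E\widetilde M(A_1)=\Delta_0$, and so
\begin{equation}\label{eq:mean}
\E\widetilde M(y)=\Delta_0+\E\int_{A_1}^y\sigma_{R(t)}(t)\,dt=\sum_rc_r(y).
\end{equation}

\medskip
\noindent\textit{Step 3: thresholds at other $z$.} In block $n$, the vector $v(A)=(\widetilde M(A_r))_{r=1}^K$ is a smooth function of $A$. Multiply $v$ by a smooth compactly supported cutoff that equals one on the support of the block. For small $|t|$, the map $A\mapsto A-tv(A)$ is then a diffeomorphism. The image of the block has a compactly supported density that is jointly smooth in its argument and in $t$. Thus the distribution function $D_r^n(y,t)$ of $A_r-t\widetilde M(A_r)$ in block $n$ is smooth. Differentiating the mean of a test function at $t=0$ shows that $\partial_tD_r^n(\cdot,0)$ is the density of $\E[\widetilde M(A_r)\one(A_r\in\cdot)\mid\text{block }n]$.

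Choose $\delta_n>0$ so small that, for $|t|\le\delta_n$ and all $r$,
\[
|t\widetilde M(A_r)|\le\tfrac12,\qquad\partial_yD_r^n\le\Lambda,\qquad|\partial_tD_r^n(y,t)-\partial_tD_r^n(y,0)|\le1.
\]
In block $n$ let
\[
A_r(z)=A_r-\delta_n\sin(z/\delta_n)\,\widetilde M(A_r).
\]
These thresholds are strictly ordered and have the properties promised in Step 1. So \eqref{eq:G} defines the remainder at every $z$, and in the whole population $A_r(z)$ has distribution function exactly $F_r(\cdot,z)$. Moreover
\[
\sum_n\epsilon_n\int\sup_z|\partial_zF_r^n|\,dy\le\E|\widetilde M(A_r)|+4K<\infty,
\]
so Lemma \ref{lem:rank} applies to the remainder. In the blocks, the difference quotients of $A_r$ are dominated by $|\widetilde M(A_r)|$. Hence they are uniformly integrable in the whole population, and $\E|A_r'(z)|<\infty$.

In the blocks, $A_r'(0)=-\widetilde M(A_r)$ by construction. The same holds in the remainder. To see this, subtract the contribution of the blocks from \eqref{eq:match}. In the remainder, $\widetilde M(A_r)$ is a continuous function of $A_r$, and the subtraction shows that this function times $\partial_yG_r(\cdot,0)$ equals $\partial_zG_r(\cdot,0)$. Lemma \ref{lem:rank} then gives the claim.

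\medskip
\noindent\textit{Step 4: preferences.} For each individual, let $g>0$ be the minimum of $1$ and of all the gaps $A_{r+1}(z)-A_r(z)$ over $r$ and $z$. Let $\widehat M$ be the convolution of $\widetilde M$ with $\lambda$ rescaled to $[-\delta g,\delta g]$, where $\delta>0$ is a small constant. Put
\[
\bar M(y)=\widehat M(y)+\sum_r\chi\Big(\frac{y-A_r}g\Big)\big[\widetilde M(A_r)-\widehat M(A_r)\big].
\]
Then $\bar M$ is smooth, agrees with $\widetilde M$ at each $A_r$, and is within a fixed multiple of $\delta$ of it everywhere. Its slope is at most $\kappa'(1+K\delta\max|\chi'|)$ in magnitude, which is at most $\kappa$ for small $\delta$. Finally, define
\[
M(y,z)=\bar M(y)-\sum_r\chi\Big(\frac{y-A_r(z)}g\Big)\big[A_r'(z)+\bar M(A_r(z))\big].
\]
Then $A_r'(z)=-M(A_r(z),z)$, so Lemma \ref{lem:build} yields a monotone population that generates the data. The square brackets in the last display are integrable, which gives SMOOTH(ii). They vanish at $z=0$, so $M(\cdot,0)=\bar M$ and INC$^*$ holds there.

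Part (a) follows from \eqref{eq:mean} on letting $\delta\to0$, $\kappa'\to\kappa$, and $\epsilon\to0$ in the definition of $S$. For part (b), note that in the remainder $|\widetilde M(y)-k|\le\kappa|y-A_1|$. The remainder has mass at least $1-\epsilon_*$, and the law of $A_1$ does not depend on $k$. Take $\epsilon_*$ small and let $k\to\pm\infty$. \qed

\subsection{Proof of Proposition \ref{prop:global}}

Let $K=1$, and take $A(z)$ from Lemma \ref{lem:rank} with $G_1=F_1$. Let $\rho(t)=\sqrt{t^2+\epsilon^2}-\epsilon$, and apply Lemma \ref{lem:build} to $M(y,z)=-A'(z)\pm\kappa\rho(y-A(z))$. Then INC$^*$ holds at all $z$. The mean of $M$ is within $\kappa\epsilon$ of $\Delta_0\pm\kappa\E|y-A(z)|=\theta^\pm$.

For the counterexample, take $K=2$, $\kappa=1$ and $\cZ=[0,1]$. Let $N$ be normal with mean zero and standard deviation $\eta$, and let $S_0$ be an independent fair sign. Generate the data from
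\[
A_1(z)=N,\qquad A_2(z)=N+\exp(S_0z),\qquad M(y,z)=-S_0(y-N).
\]
All the assumptions hold. Fix $y^*=\frac12\exp(-1)$ and let $\eta\to0$. We have $\Delta_0=0$ and $\Delta_1=-\sinh z$. At $y^*$, uniformly in $z$, $u_0+\ell_2\to0$, $\ell_1\to y^*$ and $u_1\to\cosh z-y^*$. Hence $\theta^+(y^*,z)\to\min\{y^*,\exp(-z)-y^*\}=y^*$.

Now take, for each $\eta$, any monotone population that generates these data and satisfies the assumptions. Its thresholds move along indifference curves. The gap $g=A_2-A_1$ therefore satisfies $g'=-\int_{A_1}^{A_2}\partial_yM\,dy$, and so $|g'|\le g$. The marginal distributions force $g(0)\to1$ in probability, and force $\log g(1)$ to converge in distribution to a fair sign. With $S=\operatorname{sign}\log g(1)$, it follows that $\E S\to0$ and
\[
\int_0^1\frac1{g(z)}\int_{A_1(z)}^{A_2(z)}|\partial_yM+S|\,dy\,dz=1-S\log\frac{g(1)}{g(0)}\longrightarrow0\quad\text{in probability}.
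\]
Here I used $|\partial_yM+S|=1+S\partial_yM$. Also $g(z)\le g(0)\exp(1)$, $A_1(z)\to0$ in $L^1$, and $P(A_1(z)<y^*<A_2(z))\to1$. Consequently
\[
M(y^*,z)-M(A_1(z),z)+Sy^*\longrightarrow0
\]
in measure over individuals and $z$. This quantity is bounded by $2y^*+|A_1(z)|$, so it also converges in $L^1$. By Corollary \ref{cor:marg}, $\E M(A_1(z),z)=0$. Thus $\int_0^1\theta(y^*,z)\,dz\to0$ along every such sequence of populations, while $\int_0^1\theta^+(y^*,z)\,dz\to y^*$. The upper bound is not sharp for small $\eta$. \qed

\subsection{Proof of Proposition \ref{prop:bdd}}

By Theorem \ref{thm:id}(a), $b_r(y,z)=b_r(t,z)+\int_t^y(\partial_zp_r+s_r)$ for $t,y\in\cY$. Together with \eqref{eq:level}, this gives $b_r^-\le b_r\le b_r^+$.

For sharpness, take tighter constants $\underline M',\overline M',\kappa'$ that the given population satisfies and that are arbitrarily close to the original ones. Compute $b_r^+$ with these constants. It is continuous, it lies above that population's $b_r$, and taking $t=y$ bounds it from above. So
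\[
\underline M'p_r\le b_r^+\le\overline M'p_r.
\]
Fix $y_0\in\cY$. By the definition of $b_r^+$, the function $c_r=b_r^+-\int_{y_0}^y\partial_zp_r$ is Lipschitz in $y$ with $|\partial_yc_r|\le\kappa'p_r$. Extend $c_r$ as a constant in $y$ on each side of $\cY$, mollify it in $y$, and add back $\int_{y_0}^y\partial_zp_r$. For a small bandwidth, the resulting $b_r$ is uniformly close to $b_r^+$ on $\cY\times\cZ$, and there
\[
\underline Mp_r<b_r<\overline Mp_r,\qquad|\partial_yb_r-\partial_zp_r|\le\kappa p_r.
\]
Cut $b_r$ off smoothly outside $\cY$, and apply construction \eqref{eq:field} to an extension of the data satisfying RANGE(ii). For $\eta$ small enough, each $a_r$ lies in $[\underline M,\overline M]$ on $\cY\times\cZ$. So does each $m_r$, by Corollary \ref{cor:marg}. Since $M_\xi$ is a convex combination of these, \eqref{eq:level} holds. The bounds depend continuously on the constants, uniformly in $x$, so the upper bound is sharp. The lower bound is symmetric. \qed

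\subsection{Proof of Proposition \ref{prop:probit}}

Write $v=\beta_1y+\beta_2z$ and $\omega(v)=\min_r\E|v-\alpha_r-e|$. Under \eqref{eq:index}, $\Delta_0=\beta_2/\beta_1$ and $\Delta_r=0$ for $0<r<K$. The bounds are thus symmetric about $\beta_2/\beta_1$. Fix $k\in\{1,\dots,K\}$. In $\theta^+$, take the second argument of the minimum for $r<k$ and the first for $r\ge k$. This gives
\[
\theta^+-\frac{\beta_2}{\beta_1}\le\kappa\Big(\int_y^\infty(1-F_k)\,dt+\int_{-\infty}^yF_k\,dt\Big)=\frac\kappa{\beta_1}\E|v-\alpha_k-e|.
\]
By Theorem \ref{thm:bounds}(a), it remains only to construct populations that approach $(\beta_2\pm\kappa\omega(v))/\beta_1$.

I chain together reflection-maximal couplings, a standard device (see Bou-Rabee, Eberle and Zimmer, 2020). Let $\phi_r=\phi(\cdot-\alpha_r)$ and $\mu_r=(\alpha_r+\alpha_{r+1})/2$. Draw $B_1$ from $\phi_1$. Given $B_r$, set $B_{r+1}=B_r$ with probability $\min\{1,\phi_{r+1}(B_r)/\phi_r(B_r)\}$, and otherwise set $B_{r+1}=2\mu_r-B_r$. By symmetry of $\phi$ and induction, $B_{r+1}$ has density $\min\{\phi_r,\phi_{r+1}\}+(\phi_{r+1}-\phi_r)^+=\phi_{r+1}$. By unimodality, a reflection occurs only if $B_r<\mu_r$. So $B_1\le\dots\le B_K$.

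Let $\alpha_k$ be a cutoff nearest to $v$. For $r<k$ we have $v\ge\mu_r$, so $|B_{r+1}-v|\le|B_r-v|$. For $r\ge k$ we have $v\le\mu_r$, and the inequality is reversed. Hence $\min_r|B_r-v|=|B_k-v|$, and this minimum has mean $\omega(v)$, for every $v$.

Let $\rho$ be the convolution of $(\min_r|B_r-\cdot|-\epsilon)^+$ with a smooth density supported in $[-\epsilon,\epsilon]$. It is $1$-Lipschitz, vanishes at every $B_r$, and is within $2\epsilon$ of $\min_r|B_r-\cdot|$. Apply Lemma \ref{lem:build} to
\[
M(y,z)=\frac{\beta_2\pm\kappa\rho(\beta_1y+\beta_2z)}{\beta_1},\qquad A_r(z)=\frac{B_r-\beta_2z}{\beta_1}.
\]
The resulting population generates the data and satisfies SMOOTH, and INC$^*$ at all $z$. Its average MRS is within $2\kappa\epsilon/\beta_1$ of \eqref{eq:probit}. \qed

\subsection{Proof of Theorem \ref{thm:disc}}

The map $T_i(y)=y-C_i(y)$ is an increasing bi-Lipschitz bijection of $\R$, and $R_i(T_i(y),1)=R_i(y,0)$. Let $s_r(t)=\E[C_i'(t)\one(R_i(t,0)=r)]$, so that $|s_r|\le\kappa p_r(\cdot,0)$ almost everywhere. For $0<r<K$, a change of variables gives
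\[
\int\one(R_i(t,1)=r)\,dt=\int\one(R_i(t,0)=r)(1-C_i'(t))\,dt.
\]
Taking expectations shows that $\int s_r=\Delta_r$.

Next let $I_i(z)=\int[\one(R_i(t,z)=0)-\one(t<0)]\,dt$. This is integrable because $F_1(\cdot,z)$ has a finite mean, and $\E[I_i(0)-I_i(1)]=\Delta_0$. The same change of variables gives
\[
I_i(1)-T_i(y)=\int\big[\one(R_i(t,0)=0)-\one(t<y)\big](1-C_i'(t))\,dt.
\]
The square bracket integrates to $I_i(0)-y$. Rearranging and taking expectations,
\[
\E[C_i(y)]=\Delta_0-\int_y^\infty s_0+\sum_{r=1}^K\int_{-\infty}^ys_r.
\]
For $0<r<K$, the $r$th term of the sum also equals $\Delta_r-\int_y^\infty s_r$. The bounds now follow from $|s_r|\le\kappa p_r$.

For attainment, suppose we are given ordered thresholds $A_r$ and a $\kappa$-Lipschitz function $C$. Set $h(y,0)=y$, let $h(\cdot,1)$ be the inverse of $y\mapsto y-C(y)$, and let $\rep(t)=\#\{r:A_r<t\}$. This individual has compensating variation $C$. The threshold incomes are $A_r$ at $z=0$ and $A_r-C(A_r)$ at $z=1$.

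If $K=1$, draw $A_1$ from $F_1(\cdot,0)$ and $A^*$ from $F_1(\cdot,1)$, and take $C(y)=A_1-A^*\pm\kappa|y-A_1|$. Under \eqref{eq:index}, use the $B_r$ of the previous proof, and take $A_r=B_r/\beta_1$ and $C(y)=\beta_2/\beta_1\pm\kappa\min_r|y-A_r|$. In both cases the population generates the data and $\E[C(y)]=\theta^\pm(y,0)$ for all $y$. \qed

\end{document}
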